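\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GL}{GL}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bd}{\mathbf d}
\newcommand{\sA}{\mathsf A}
\newcommand{\sK}{\mathsf K}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cN}{\mathcal N}
\newcommand{\h}{\mathrm h}

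\begin{document}
\title{Higman's conjecture for homogeneous classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Higman conjectured that the number of conjugacy classes of the unitriangular group over $\F_q$ is a polynomial in $q$. Mozgovoy expressed this number through analogues of Kac polynomials and conjectured that they have nonnegative coefficients. We prove both statements, in every rank, for the homogeneous classes, that is, for those admitting a grading. The resulting polynomials are given by an explicit formula and are sums of Poincar\'e polynomials of character varieties. We deduce formulas for the full invariants modulo $q-1$ and modulo $q+1$, and show that the number of rational conjugacy classes of the triangular group over $\F_p$ is a polynomial in $p$, for $p$ large.
\end{abstract}

\maketitle

\section{Introduction}
Denote by $B_n$ the group of invertible upper-triangular $n\times n$ matrices over $\F_q$, by $U_n$ its unipotent radical, and by $\alpha_n(q)$ the number of conjugacy classes of $U_n$. Higman's conjecture \cite{Hig} predicts that $\alpha_n(q)$ is a polynomial in $q$. Pak and Soffer \cite{PS} verified it by computer for $n\le16$, and expect it to fail for large $n$.

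Mozgovoy \cite{Moz} showed that
\begin{equation}\label{eq:moz}
\sum_{n\ge0}\frac{\alpha_n(q)}{(q-1)^n}\frac{t^n}{n!}
=\exp\bigg(\frac1{q-1}\sum_{n\ge1}\sA_n(q)\frac{t^n}{n!}\bigg),
\end{equation}
where $\sA_n(q)$ counts absolutely indecomposable pairs consisting of a complete flag in $\F_q^n$ and a nilpotent operator preserving it. He conjectured that $\sA_n\in\N[q]$, as for Kac polynomials of quivers. He also explained why Schiffmann's counting method \cite{Sch} does not apply: these pairs live in a category of homological dimension two. We will show that the pairs which admit a grading can nevertheless be counted in a category of dimension one.

\medskip
It is natural to allow partial flags. Let $\bd=(d_1,\dots,d_m)\in\N^m$ and $n=|\bd|=\sum d_i$. Consider triples $X=(V,F,x)$, where $V$ is a vector space,
\[
0=F_0\subset F_1\subset\dots\subset F_m=V,\qquad \dim F_i/F_{i-1}=d_i,\qquad xF_i\subset F_{i-1}.
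\]
Their isomorphism classes are the orbits of the parabolic group $P_\bd\subset\GL_n$ on the nilradical $\fu_\bd$ of its Lie algebra. We call $X$, and the corresponding orbit, \emph{homogeneous} if there is a grading $V=\bigoplus_{j\in\Z}V_j$ such that all $F_i$ are graded subspaces and $xV_j\subset V_{j-1}$. For $q\ge n+2$ this just means that the orbit is stable under multiplication by $\F_q^*$ (Lemma~\ref{lm:criterion}).

Let $\sA_\bd(q)$ be the number of isomorphism classes of absolutely indecomposable triples of type $\bd$ over $\F_q$, and let $\sA^\h_\bd(q)$ count the homogeneous ones. We write $\sA_n$ and $\sA^\h_n$ for $\bd=(1^n)$. Given $\beta\in\N^2$ and $\gamma\in\N^3$ with $|\beta|=|\gamma|=n$, let $\sK_{\beta,\gamma,\bd}\in\N[q]$ be the reversed Poincar\'e polynomial of a generic $\GL_n$-character variety of a sphere with three punctures, where the local monodromies have eigenvalue multiplicities $\beta,\gamma,\bd$ (see \S\ref{sec:par}).

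\begin{theorem}\label{th:main}
For every $\bd\ne0$ and every prime power $q$, we have
\begin{equation}\label{eq:main}
\sA^\h_\bd(q)=\frac n6\sum_{\beta\in\N^2,\ \gamma\in\N^3}\sK_{\beta,\gamma,\bd}(q),
\end{equation}
and this polynomial belongs to $\N[q]$. The number $h_\bd(q)$ of homogeneous $P_\bd$-orbits on $\fu_\bd$ satisfies
\[
\sum_\bd h_\bd(q)t^\bd=\Exp\bigg(\sum_{\bd\ne0}\sA^\h_\bd(q)t^\bd\bigg),
\]
so it also belongs to $\N[q]$.
\end{theorem}

A closed formula in terms of Macdonald polynomials is given in Corollary~\ref{cor:formula}. The theorem has the following consequences for groups. We say that $1+x\in U_n$ is homogeneous if $x$ is. A conjugacy class of a finite group is called rational if, together with $g$, it contains all generators of $\langle g\rangle$.

\begin{theorem}\label{th:groups}
Let $n\ge1$.
\begin{enumerate}
\item The number of homogeneous conjugacy classes of $U_n(\F_q)$ is a polynomial in $q-1$ with nonnegative integer coefficients. It is given by \eqref{eq:moz}, with $\sA^\h_n$ in place of $\sA_n$.
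\item For all primes $p\ge n+2$, the number of rational conjugacy classes of $B_n(\F_p)$ is the coefficient of $t^n/n!$ in $\exp\big(2\sum_{k\ge1}\sA^\h_k(p)t^k/k!\big)$. In particular, it is a polynomial in $p$ with nonnegative integer coefficients.
\end{enumerate}
\end{theorem}

We also obtain unconditional information about the full invariants. Define the Euler numbers by $\sec t+\tan t=\sum_{n\ge0}E_nt^n/n!$.

\begin{theorem}\label{th:congr}
For every prime power $q$, we have
\[
\sA_\bd(q)\equiv\sA^\h_\bd(1)\pmod{q-1},\qquad
\sA_n(q)\equiv E_{n-1}\pmod{q+1}.
\]
\end{theorem}

These results do not decide Higman's conjecture. They reduce it to the count of non-homogeneous orbits, which first appear for $n=7$ and which we do not compute. For $n\ge8$, however, the polynomial $(q-1)^{n-1}\sA_n^\h$ already has the leading term which Lim \cite{Lim} conjectures for $\alpha_n(q)$ itself (Proposition~\ref{pr:degree}).

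\medskip
The proof of Theorem~\ref{th:main} has two steps. First, we replace the operator $x$ by a vector of the dual space, which is a tangent vector to the flag variety. Then we integrate this vector, and show that graded tangent vectors are equinumerous with flags in a fibre of a vector bundle on the weighted projective line of type $(2,3)$. The weights $2$ and $3$ appear because they generate the semigroup $\N\setminus\{1\}$. Such bundles with flags were counted by Schiffmann \cite{Sch} and Mellit \cite{Mel}.

Related structures have been known in classification problems. Hille and R\"ohrle \cite{HR} proved that $P_\bd$ has finitely many orbits on $\fu_\bd$ precisely for flags with at most five steps. Tubular type $(2,3,6)$ occurs in the representation theory of the preprojective algebra of type $A_5$ \cite{GLS}. Closest in spirit is the work of Kussin, Lenzing and Meltzer \cite{KLM}, who related graded invariant subspaces of nilpotent operators to bundles on weighted projective lines of type $(2,3,m)$. Our correspondence is only numerical, but it keeps track of the type of the flag, which is what the counting problem requires. Passing to the dual space is a standard device in this subject, see \cite{Ev,PS}.

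\medskip
In \S\ref{sec:prelim} we collect the counting results that we use. In \S\ref{sec:hom} we study gradings. Theorem~\ref{th:main} is proved in \S\ref{sec:count}, and Theorems~\ref{th:groups} and \ref{th:congr} in \S\ref{sec:triang}. Examples are discussed in \S\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Linear stacks}
We use the terminology of \cite{Moz}. A linear stack $\mathcal A$ over $\F_q$ assigns to every finite extension $K/\F_q$ an additive $K$-linear category $\mathcal A(K)$, with finite-dimensional $\Hom$-spaces and splitting idempotents, subject to Galois descent. Assume that objects have classes in $\N^r$, which are additive on direct sums and invariant under field extensions, and that every class contains finitely many isomorphism classes over each $K$.

\begin{theorem}[{\cite[\S\S3.1, 3.2, 4.2]{Moz}}]\label{th:stacks}
Let $\mathcal A$ be such a stack.
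\begin{enumerate}
\item For a finite extension $L/K$, extension of scalars identifies the isomorphism classes in $\mathcal A(K)$ with the Galois invariant isomorphism classes in $\mathcal A(L)$.
\item An object $X\in\mathcal A(K)$ is absolutely indecomposable if and only if $\End(X)/\rad=K$.
\item If $\mathsf H(t)$ is the generating series of all isomorphism classes and $\sA(t)$ is that of the absolutely indecomposable ones, then $\mathsf H(t)=\Exp(\sA(t))$.
\end{enumerate}
\end{theorem}

In (3) the coefficients are functions of $K$, and the $r$-th Adams operation replaces $K$ by its extension of degree $r$. In particular, $\Exp(q^it^\bd)=(1-q^it^\bd)^{-1}$. As $\Exp$ is injective, two stacks with the same numbers of isomorphism classes, in every class and over every $K$, have the same numbers of absolutely indecomposable objects.

\subsection{Parabolic bundles}\label{sec:par}
Fix three rational points of $\mathbb P^1$. A parabolic bundle of type $(\beta,\gamma,\bd)$ is a vector bundle of rank $n$ with flags of types $\beta,\gamma,\bd$ in the fibres at these points. Morphisms are required to preserve the flags. Let $\widetilde H_\lambda[\,\cdot\,;q,z]$ be the modified Macdonald polynomials, and put
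\[
w_\lambda=\prod_{s\in\lambda}(q^{a(s)}-z^{l(s)+1})(q^{a(s)+1}-z^{l(s)}),
\]
where $a(s)$ and $l(s)$ are the arm and leg lengths. For variables $u=(u_1,u_2)$, $v=(v_1,v_2,v_3)$ and $t=(t_1,\dots,t_m)$, define
\begin{equation}\label{eq:K}
\sum\sK_{\beta,\gamma,\bd}(q)\,u^\beta v^\gamma t^\bd
=(q-1)(1-z)\Log\bigg(\sum_\lambda\frac{\widetilde H_\lambda[u]\,\widetilde H_\lambda[v]\,\widetilde H_\lambda[t]}{w_\lambda}\bigg)\bigg|_{z=1}.
\end{equation}
The following was proved by Mellit. Its second part had been conjectured in \cite{HLV1}.

\begin{theorem}[{\cite[\S7]{Mel}}]\label{th:mellit}
The coefficients $\sK_{\beta,\gamma,\bd}$ are polynomials with the following properties.
\begin{enumerate}
\item For every $e\in\Z$, the number of isomorphism classes of absolutely indecomposable parabolic bundles of type $(\beta,\gamma,\bd)$ and degree $e$ over $\F_q$ equals $\sK_{\beta,\gamma,\bd}(q)$.
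\item Let $\mathcal M$ be the character variety of the three-punctured sphere with generic semisimple local monodromies of multiplicities $\beta,\gamma,\bd$. Then $\sK_{\beta,\gamma,\bd}(q)=\sum_ib_{2i}(\mathcal M)q^{\delta-i}$, where
\begin{equation}\label{eq:delta}
\delta=1+\tfrac12\Big(n^2-\sum\beta_i^2-\sum\gamma_i^2-\sum d_i^2\Big)
\end{equation}
is half the dimension of $\mathcal M$ when $\mathcal M\ne\varnothing$. In particular, $\sK_{\beta,\gamma,\bd}\in\N[q]$.
\end{enumerate}
\end{theorem}

\subsection{The weighted projective line of type $(2,3)$}\label{sec:wpl}
Let $S=K[X_1,X_2]$, with $\deg X_1=3$ and $\deg X_2=2$. Then
\begin{equation}\label{eq:gap}
S_j\ne0\iff j=0\text{ or }j\ge2.
\end{equation}
Graded free $S$-modules of finite rank are the vector bundles on the weighted projective line of type $(2,3)$ \cite{GL}. Equivalently \cite{Len}, they are vector bundles on $\mathbb P^1=\operatorname{Proj}K[X_1^2,X_2^3]$ with a two-step flag at $X_1=0$ and a three-step flag at $X_2=0$. The bundle underlying a module $M$ is the sheaf associated with $\bigoplus_rM_{6r}$. We take $X_1^2=X_2^3$ as the third point. The fibre at this point is
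\[
V(M)=M/(X_1-1,X_2-1)M.
\]
Thus the parabolic bundles of \S\ref{sec:par} are the same as pairs $(M,F)$, where $F$ is a flag in $V(M)$.

Write $j=6e+3a+2b$, with $a\in\{0,1\}$ and $b\in\{0,1,2\}$. The module $S(j)$ has underlying bundle $\mathcal O(e)$, and $a,b$ specify where its two flags jump. Therefore, for a suitable numbering of the steps, a module $M=\bigoplus_jS(j)\otimes V_j$ of degree $e$ and types $\beta,\gamma$ satisfies
\begin{equation}\label{eq:weight}
w(M):=\sum_jj\dim V_j=6e+3\beta_2+2\gamma_2+4\gamma_3.
\end{equation}

\section{Homogeneous objects}\label{sec:hom}
Let $\cN(K)$ be the category of triples $(V,F,x)$ over $K$, with flags of a fixed length $m$. Its morphisms are the linear maps which preserve the flags and commute with the operators. Let $\cN^{\gr}(K)$ be the category of triples equipped with a grading as in the introduction, with morphisms of degree zero. Both are linear stacks, being defined by quivers with relations and injectivity conditions. Part (1) of the next lemma is a special case of results of Gordon and Green \cite{GG}.

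\begin{lemma}\label{lm:cover}
\leavevmode
\begin{enumerate}
\item An object of $\cN^{\gr}(K)$ is (absolutely) indecomposable if and only if it is so in $\cN(K)$. Two indecomposable graded objects are isomorphic in $\cN(K)$ if and only if one is isomorphic to a shift of the other.
\item Direct summands of homogeneous objects are homogeneous.
\item If $X$ becomes homogeneous over a finite extension $L/K$, then $X$ is homogeneous.
\end{enumerate}
In particular, the homogeneous objects form a linear stack.
\end{lemma}

\begin{proof}
(1) Let $Y$ be indecomposable in $\cN^{\gr}(K)$. Its endomorphism algebra in $\cN(K)$ is a finite-dimensional graded algebra $E=\bigoplus_j E_j$, with $E_0$ local. For $j\ne0$, the elements of $E_j$ are nilpotent, so $E_jE_{-j}\subset\rad E_0$. Hence $\rad E_0\oplus\bigoplus_{j\ne0}E_j$ is an ideal spanned by nilpotent elements. By a theorem of Wedderburn, it is nilpotent. Thus $E/\rad E=E_0/\rad E_0$, which gives the first statement.

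Let $f=\sum f_j$ be an ungraded isomorphism $Y\to Y'$, with inverse $g=\sum g_j$. Then $\sum_jg_{-j}f_j=1$ in the local algebra $E_0$. Some summand is therefore invertible, and the corresponding $f_j$ is an isomorphism.

(2) This follows from (1) and the Krull--Schmidt theorem.

(3) Considered over $K$, the object $X\otimes_KL$ is homogeneous and isomorphic to $X^{[L:K]}$. Now apply (2).
\end{proof}

For $s\in K^*$, put $s\cdot(V,F,x)=(V,F,sx)$.

\begin{lemma}\label{lm:criterion}
Let $X=(V,F,x)$ be a triple of dimension $n$ over any field $K$. If $X$ is homogeneous, then $s\cdot X\cong X$ for all $s\in K^*$. Conversely, if $s\cdot X\cong X$ for one element $s$ of order greater than $n$, then $X$ is homogeneous.
\end{lemma}

\begin{proof}
In the first case the isomorphism is given by multiplication by $s^{-j}$ on $V_j$.

Conversely, let $g\in\GL(V)$ preserve $F$ and satisfy $gx=sxg$. Consider the primary decomposition $V=\bigoplus_fV^f$ with respect to $g$, where $f$ runs over the monic irreducible polynomials with nonzero roots. Every $F_i$ is the sum of its intersections with the $V^f$. Moreover, $xV^f\subset V^{sf}$, where $sf$ is obtained from $f$ by multiplying its roots by $s$.

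Suppose that the $\langle s\rangle$-orbit of $f$ has finite length $r$. Then $s^r$ permutes the roots of $f$, so its order is at most $\deg f$. Hence $r\deg f>n$. A nonzero space $V^{s^if}$ has dimension at least $\deg f$, so one of the $r$ spaces in this orbit vanishes. We may therefore cut each finite orbit at a zero space and number the spaces of every orbit by decreasing consecutive integers. This is the required grading.
\end{proof}

\section{Counting homogeneous objects}\label{sec:count}

\subsection{Flags and graded operators}
Define the class of a graded triple to be the array
\[
D=(d_{ij}),\qquad d_{ij}=\dim(F_i/F_{i-1})_j,\qquad 1\le i\le m,\quad j\in\Z.
\]
A pair $(M,F)$ as in \S\ref{sec:wpl} has a class of the same kind. Indeed, $V(M)$ has a canonical filtration: $G^j$ is the image of the submodule generated by the elements of degree at most $-j$. If $M=\bigoplus_j S(j)\otimes V_j$, then $V(M)=\bigoplus_j V_j$ and $G^j=\bigoplus_{k\ge j}V_k$. We put $d_{ij}=\dim\gr^F_i\gr_G^jV(M)$. Both classes are additive and invariant under field extensions.

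\begin{proposition}\label{pr:key}
For every array $D$ and every finite field $K$, the number of isomorphism classes of graded triples of class $D$ equals the number of isomorphism classes of pairs $(M,F)$ of class $D$.
\end{proposition}

\begin{proof}
Fix a graded space $V=\bigoplus_j V_j$ with a graded flag $F^0$ of class $D$. It is unique up to isomorphism. Let $\fg=\End(V)=\bigoplus_j\fg_j$, let $\fp\subset\fg$ be the stabilizer of $F^0$, and let $\fu$ be its nilradical. Both are graded subspaces. Let $L=\prod_j\GL(V_j)$ and let $P_0\subset L$ be the stabilizer of $F^0$.

Graded triples of class $D$ correspond to $P_0$-orbits on $\fu_{-1}$. The trace form identifies the dual of $\fu_{-1}$ with $\fg_1/\fp_1$. A linear automorphism of a finite vector space has as many fixed vectors as its transpose. By Burnside's lemma, the first number in the statement is therefore
\begin{equation}\label{eq:orbits}
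\#\big(P_0\backslash(\fg_1/\fp_1)\big).
\end{equation}

Now let $M=\bigoplus_jS(j)\otimes V_j$. We have $\End(M)=\bigoplus_jS_j\otimes\fg_j$, and this algebra acts on $V(M)=V$ by evaluation at $X_1=X_2=1$. By \eqref{eq:gap}, its image is $\fg_0\oplus\fg_{\ge2}$. An endomorphism of $M$ is invertible if and only if its component in $\fg_0$ is. Hence the image of $\Aut(M)$ in $\GL(V)$ is
\[
H=L\ltimes N_2,\qquad\text{where}\quad N_k=1+\fg_{\ge k}.
\]
So the pairs $(M,F)$ of class $D$ correspond to $H$-orbits on the flags $F$ whose associated graded flag $\gr_GF$ is $L$-conjugate to $F^0$. These are the same as the $P_0N_2$-orbits on the set
\[
Y=\{F:\gr_GF=F^0\}.
\]

The group $N_1$ acts transitively on $Y$. Indeed, for $F\in Y$, choose a basis of $V$ adapted to both $F$ and $G$. Its image in $\gr_GV=V$ is a homogeneous basis adapted to $F^0$, and the map sending the second basis to the first lies in $N_1$. The stabilizer of $F^0$ in $N_1$ is $1+\fp_{\ge1}$. Since $N_2$ is normal in $N_1$ and $N_1/N_2\cong\fg_1$, we obtain a $P_0$-equivariant bijection
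\[
N_2\backslash Y\cong N_2\backslash N_1/(1+\fp_{\ge1})\cong\fg_1/\fp_1.
\]
Thus the second number in the statement also equals \eqref{eq:orbits}.
\end{proof}

\begin{corollary}\label{cor:indec}
The same equality holds for absolutely indecomposable objects of class $D$.
\end{corollary}

\begin{proof}
Restrict both stacks to the arrays supported in a finite interval of degrees $j$ containing the support of $D$, and apply Theorem~\ref{th:stacks}(3).
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
Let $a_D(q)$ be the common number in Corollary~\ref{cor:indec}, and put $w(D)=\sum_{i,j} jd_{ij}$. We consider only arrays with $\sum_jd_{ij}=d_i$ for all $i$. The degrees occurring in an indecomposable graded triple form an interval. So, for a given value of $w(D)$, only finitely many $a_D$ are nonzero.

Shifting the grading by one changes $w(D)$ by $n$. By Lemma~\ref{lm:cover}, for every $r\ge1$,
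\begin{equation}\label{eq:shift}
r\,\sA^\h_\bd(q)=\sum_{0\le w(D)<rn}a_D(q).
\end{equation}
Interpret the right hand side as a count of parabolic bundles. By \eqref{eq:weight} and Theorem~\ref{th:mellit}(1), it equals
\[
\sum_{\beta,\gamma}\#\{e\in\Z:0\le6e+3\beta_2+2\gamma_2+4\gamma_3<rn\}\cdot\sK_{\beta,\gamma,\bd}(q).
\]
For $r=1$, this shows that $\sA^\h_\bd\in\N[q]$. For $r=6$, each multiplicity equals $n$, and we obtain \eqref{eq:main}. The formula for $h_\bd$ is Theorem~\ref{th:stacks}(3), applied to the stack of homogeneous objects. \qed

\medskip
Setting all $u_i$ and $v_i$ equal to $1$ is a homomorphism of $\lambda$-rings, so it commutes with $\Log$ in \eqref{eq:K}. This gives an analogue of Hua's formula for Kac polynomials.

\begin{corollary}\label{cor:formula}
We have
\[
\sum_{\bd\ne0}\frac6{|\bd|}\sA^\h_\bd(q)t^\bd
=(q-1)(1-z)\Log\bigg(\sum_\lambda\frac{\widetilde H_\lambda(1,1)\,\widetilde H_\lambda(1,1,1)\,\widetilde H_\lambda[t]}{w_\lambda}\bigg)\bigg|_{z=1}.
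\]
In particular, $\sA_\bd^\h$ is symmetric in $d_1,\dots,d_m$, and all its coefficients are divisible by $n/\gcd(n,6)$.
\end{corollary}

\section{Triangular matrices}\label{sec:triang}

\subsection{Proof of Theorem~\ref{th:groups}}
Let $X$ be a triple of type $(1^n)$. The action on the quotients of the flag defines a homomorphism $\End(X)\to\F_q^n$ with nilpotent kernel. Its image is a unital subalgebra, so it consists of the functions which are constant on the blocks of some set partition $\pi$ of $\{1,\dots,n\}$. Lifting idempotents, we decompose $X$ into absolutely indecomposable summands indexed by the blocks $I\in\pi$. After deleting the trivial steps of its flag, the summand for $I$ has type $(1^{|I|})$.

The image of $\Aut(X)$ in $B_n/U_n$ has order $(q-1)^{|\pi|}$. So the $B_n$-orbit of $X$ splits into $(q-1)^{n-|\pi|}$ orbits of $U_n$. This recovers \eqref{eq:moz} in the form
\begin{equation}\label{eq:part}
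\alpha_n(q)=\sum_\pi\prod_{I\in\pi}(q-1)^{|I|-1}\sA_{|I|}(q).
\end{equation}
By Lemma~\ref{lm:cover}, $X$ is homogeneous if and only if all its summands are. Hence the same formula with $\sA^\h$ counts the homogeneous classes. Since $\N[q]\subset\N[q-1]$, part (1) follows from Theorem~\ref{th:main}. In the same way, the numbers $h_n=h_{(1^n)}$ satisfy
\begin{equation}\label{eq:hn}
\sum_{n\ge0} h_n\frac{t^n}{n!}=\exp\bigg(\sum_{n\ge1}\sA^\h_n\frac{t^n}{n!}\bigg).
\end{equation}

For part (2), every element of $B_n(\F_p)$ is conjugate to a product $su$, where $s$ is diagonal and $u\in U_n$ commutes with $s$. The matrix $s$ is determined by the class. The classes with a given $s$ correspond to the classes of $u$ under the centralizer of $s$ in $B_n$.

If $su$ is conjugate to its inverse, then $s^2=1$. In this case the centralizer is $B_k\times B_{n-k}$, where $k$ is the multiplicity of the eigenvalue $1$. By the Chinese remainder theorem, $su$ is rational if and only if $u$ is conjugate, within the centralizer, to $u^a$ for all $a\in\F_p^*$.

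As $p\ge n$, the logarithm is an equivariant bijection from unipotent to nilpotent triangular matrices, and $\log u^a=a\log u$. As $p-1>n$, Lemma~\ref{lm:criterion} shows that $su$ is rational exactly when both components of $\log u$ are homogeneous. The number of rational classes is therefore $\sum_k\binom nkh_k(p)h_{n-k}(p)$, and we apply \eqref{eq:hn}. \qed

\subsection{The congruence modulo $q-1$}
Let $\Omega$ be the set of isomorphism classes of indecomposable triples of type $\bd$ over $\overline\F_q$, and let $\sigma$ be the Frobenius. By Theorem~\ref{th:stacks}(1) and Lemma~\ref{lm:cover}(3), the difference $\sA_\bd(q)-\sA_\bd^\h(q)$ is the number of non-homogeneous classes in $\Omega^\sigma$.

The group $\overline\F_q^{\,*}$ acts on $\Omega$ and preserves homogeneity. We have $\sigma(s\cdot X)=s^q\cdot\sigma(X)$. Let $X\in\Omega^\sigma$ be non-homogeneous. By Lemma~\ref{lm:criterion}, all elements of its stabilizer $\Gamma$ have order at most $n$, so $\Gamma$ is finite. The class $s\cdot X$ is fixed by $\sigma$ if and only if $s^{q-1}\in\Gamma$. There are $(q-1)|\Gamma|$ such elements $s$. Hence the orbit of $X$ meets $\Omega^\sigma$ in exactly $q-1$ classes, and
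\[
\sA_\bd(q)\equiv\sA^\h_\bd(q)\equiv\sA^\h_\bd(1)\pmod{q-1}.
\]

\subsection{The congruence modulo $q+1$}
To a pair $(x,y)$ of strictly upper-triangular matrices associate the graph on $\{1,\dots,n\}$ whose edges are the positions where $x$ or $y$ has a nonzero entry. Let $c_n$ be the number of orbits of the diagonal torus on the commuting pairs with connected graph. Each such orbit has $(q-1)^{n-1}$ elements. Decomposing graphs into components and applying Burnside's lemma, we obtain
\begin{equation}\label{eq:conn}
\alpha_n(q)=q^{-\binom n2}\sum_\pi\prod_{I\in\pi}(q-1)^{|I|-1}c_{|I|}.
\end{equation}

We claim that $q+1$ divides $c_n$ for $n\ge2$. Choose $\theta\in\F_{q^2}\setminus\F_q$, and let $\F_{q^2}^*$ act on pairs by multiplication of $x+\theta y$. This action is given by invertible linear substitutions in $x,y$. So it preserves commutativity and the graph, and it commutes with the torus. If $s$ fixes a torus orbit, then comparing a nonzero entry gives $s\in\F_q^*$. All orbits of $\F_{q^2}^*$ on the set counted by $c_n$ thus have length divisible by $q+1$, as claimed.

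For each partition $\pi$ in \eqref{eq:conn}, write
\[
q^{-\binom n2}=\prod_{I\in\pi}q^{-\binom{|I|}2}\prod_{\{I,J\}\subset\pi}\big(1+(q^{-|I||J|}-1)\big).
\]
Expand the last product as a sum over graphs with vertex set $\pi$, and group the terms by connected components. Since \eqref{eq:part} determines the numbers $\sA_n$ uniquely, we get
\[
\sA_n(q)=\sum_\pi\prod_{I\in\pi}q^{-\binom{|I|}2}c_{|I|}\sum_{\Delta}(q-1)^{1-|\pi|}\prod_{\{I,J\}\in\Delta}(q^{-|I||J|}-1),
\]
where $\Delta$ runs over the connected graphs on $\pi$. Such a graph has at least $|\pi|-1$ edges, so the inner sum is a Laurent polynomial in $q$ with integer coefficients.

Modulo $q+1$, only the partition into singletons contributes. Denote its contribution by $R_n\in\Z[q^{\pm1}]$. It is obtained by putting $c_1=1$ and $c_k=0$ for $k\ge2$, so that
\[
\exp\bigg(\frac1{q-1}\sum_{n\ge1}R_n(q)\frac{t^n}{n!}\bigg)=\sum_{n\ge0}\frac{q^{-\binom n2}}{(q-1)^n}\frac{t^n}{n!}.
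\]
At $q=-1$, the right hand side is $\cos\frac t2-\sin\frac t2$, whose square is $1-\sin t$. Hence
\[
\sum_{n\ge1} R_n(-1)\frac{t^n}{n!}=-\log(1-\sin t).
\]
The derivative of this function is $\sec t+\tan t$. Therefore $\sA_n(q)\equiv R_n(-1)=E_{n-1}\pmod{q+1}$, which completes the proof of Theorem~\ref{th:congr}. \qed

\begin{remark}
It follows that the number of $B_n$-conjugacy classes in $U_n$ is congruent modulo $q+1$ to the coefficient of $t^n/n!$ in $1/(1-\sin t)$, which is $E_{n+1}$. In particular, $\alpha_n(2)\equiv E_{n+1}\pmod3$. Kirillov \cite{Kir} had observed that these two sequences are close for small $n$.
\end{remark}

\section{Examples}\label{sec:examples}

\begin{proposition}\label{pr:degree}
For $n\ge8$, the leading term of $(q-1)^{n-1}\sA^\h_n(q)$ is
\[
\frac n{\gcd(n,6)}\,q^{\lfloor n(n+6)/12\rfloor}.
\]
\end{proposition}

\begin{proof}
For $\bd=(1^n)$, the number $\delta$ in \eqref{eq:delta} is maximal precisely when the entries of $\beta$, as well as those of $\gamma$, differ by at most one. There are $6/\gcd(n,6)$ such pairs, and for them
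\[
\delta+n-1=\tfrac12\big(n^2+n-\lceil n^2/2\rceil-\lceil n^2/3\rceil\big)=\lfloor n(n+6)/12\rfloor.
\]
The polynomials $\sK_{\beta,\gamma,\bd}$ do not depend on the order of the entries, so we may assume that $\beta$ and $\gamma$ are non-increasing. For $n\ge8$, we have $\lceil n/2\rceil+\lceil n/3\rceil+1\le n$. This says that the corresponding dimension vector of the star-shaped quiver lies in the fundamental region. It is therefore a root, and indecomposable parabolic bundles of this type exist by \cite{CB}. So the character variety is nonempty, and it is connected by \cite{HLV2}. Thus $\sK_{\beta,\gamma,\bd}$ is monic of degree $\delta$, and we apply \eqref{eq:main}.
\end{proof}

This leading term is the lower bound for $\alpha_n(q)$ found by Lim \cite{Lim} by counting set partitions. If that bound is asymptotically sharp, as he conjectures, then almost all classes of $U_n(\F_q)$ are homogeneous as $q\to\infty$.

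\medskip
For $n\le7$, every nonzero term in \eqref{eq:main} is either $1$ or $q+9$, the latter being the polynomial of the two-dimensional character variety of type $\widetilde E_8$. The table lists $\sum_{\beta,\gamma}\sK_{\beta,\gamma,(1^n)}$ and $\sA^\h_n$, together with the values of $\sA_n$ from \cite{Moz}.
\[
\begin{array}{c|ccccccc}
n&1&2&3&4&5&6&7\\\hline
\sum\sK&6&3&2&3&6&(q+9)+8&6(q+9)+6\\
\sA^\h_n&1&1&1&2&5&q+17&7q+70\\
\sA_n&1&1&1&2&5&q+17&8q+69
\end{array}
\]
Thus all orbits are homogeneous for $n\le6$, while $B_7$ has exactly $q-1$ non-homogeneous orbits.

For $n=8,9,10$, the polynomials listed in \cite{Moz} take the values $404$, $2451$, $17100$ at $q=1$. These are divisible by $4$, $3$, $5$ respectively, as required by Theorem~\ref{th:congr} and Corollary~\ref{cor:formula}. Their values at $q=-1$ are the Euler numbers $272$, $1385$, $7936$.

\end{document}
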